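\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{conventions}[equation]{Conventions}
\newtheorem{example}[equation]{Example}
\newcommand{\op}{^{\rm op}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Opposite Points in Green Veldkamp Quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uhlherr and Weiss classified the flat Veldkamp quadrangles that have both trivial and
non-trivial local opposition relations by reducing the problem to the classification of
polar spaces. We give a shorter proof of their theorem. The reduction rests on one
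observation about the points of a line that are opposite a given point. The same
observation yields their theorem on flat quotients.
\end{abstract}

\maketitle

\section{Introduction}

A Veldkamp polygon (see \ref{vp}) is a bipartite graph in which the neighbors of each vertex
carry a {\it local opposition relation}. Its axioms are those of a thick generalized polygon,
imposed only on the paths that enter and leave each vertex through opposite neighbors.
It is {\it green} if at some vertex any two distinct neighbors are opposite, and it is
{\it flat} if each vertex is determined by the vertices opposite to it.

These notions are due to M\"uhlherr and Weiss. In \cite{MW} they proved that a flat green
Veldkamp quadrangle is the incidence graph of a polar space. From the classification of
polar spaces by Veldkamp \cite{V} and Tits \cite{spherical} and its extension to infinite
rank (see \cite{shult}), they deduced that such a quadrangle is either a generalized
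quadrangle or a Tits quadrangle belonging to one of four families. They also showed that an
arbitrary green Veldkamp quadrangle has a canonical flat quotient. In later work
\cite{stable}, they studied the existence of Tits quadrangles attached to pseudo-quadratic
modules, and Busch \cite{busch} has given geometric constructions of the root elations of
polar spaces. We do not use these two papers.

Our aim is a simpler proof of the classification theorem \cite[6.16]{MW}; see \ref{main}.
We also obtain the other three theorems of \cite{MW}: the correspondence with polar spaces
(see \ref{forward} and \ref{converse}), the flat quotient (see \ref{quotient}) and the
existence of the orthogonal and pseudo-quadratic quadrangles (see \ref{classical}).
There are three simplifications.

The first is in the passage to polar spaces. In \cite{MW} this goes through the existence of
an edge opposite two given edges, a study of $6$-circuits, the long proof of \cite[3.7]{MW}
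and the properties of certain paths called weeds. We use only the following fact: if a line
contains a point opposite $a$, then exactly one of its points is not opposite $a$, and that
point is collinear with $a$. Two arguments of one paragraph each, \ref{near} and \ref{twin},
lead from this fact to the Buekenhout--Shult axiom.

The second concerns the flat quotient, whose construction fills \cite[\S4]{MW}. Most of the
work there goes into an equivalence relation on lines generated by weeds. We identify only
points and observe that the result is a polar space, so no relation on lines is needed.

The third concerns root groups. One classical formula gives all four root groups in both
the orthogonal and the pseudo-quadratic case. The commutator relations, whose verification
is left to the reader in \cite{MW}, then take a few lines, and there is no need to determine
the orbits of the automorphism group on roots.

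We quote two results, both of which are quoted for the same purpose in \cite{MW}. One is the
classification of polar spaces, stated in \ref{polarclass}; it cannot be avoided, since
\ref{main} implies it. The other is the construction in \cite{TP} by which the quadrangles of
type $E_7$ are defined; see \ref{E7}. No result of \cite{MW} is assumed. A reader interested
only in the classification can go from \ref{twin} to \ref{polar}--\ref{forward} and from there
to Section~\ref{tits}.

\begin{conventions}
Groups act on the right, $h^g=g^{-1}hg$ and $[g,h]=g^{-1}h^{-1}gh$. References to \cite{MW}
follow the numbering of the arXiv version.
\end{conventions}

\section{Veldkamp polygons}

We recall the definitions of \cite{MW} and prove the two general facts that we need.

\begin{notation}\label{graph}
Let $\Gamma$ be a non-empty graph and let $\Gamma_v$ be the set of neighbors of a vertex $v$.
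Suppose that each $\Gamma_v$ carries a symmetric anti-reflexive relation $\equiv_v$. If
$u\equiv_vw$, then $u$ and $w$ are {\it opposite at $v$}. The relation $\equiv_v$ is
{\it trivial} if it holds for all pairs of distinct elements. It is {\it $2$-plump} if, given
at most two elements of $\Gamma_v$, some element is opposite all of them at $v$.

A {\it $k$-path} is a sequence $(v_0,\dots,v_k)$ of consecutively adjacent vertices with
$v_{i-1}\ne v_{i+1}$ for $0<i<k$. It is {\it straight} if $v_{i-1}\equiv_{v_i}v_{i+1}$ for
$0<i<k$. A circuit is {\it straight} if all the paths in it are.
\end{notation}

\begin{definition}\label{vp}
Let $n\ge2$. The graph $\Gamma$ is a {\it Veldkamp $n$-gon} if all the relations $\equiv_v$
are $2$-plump and the following hold:
\begin{enumerate}[\rm(VP1)]
\item $\Gamma$ is a connected bipartite graph.
\item If $1\le k<n$, the ends of a straight $k$-path are joined by no other straight path of
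length at most $k$.
\item Each straight $(n+1)$-path lies on a straight circuit of length $2n$.
\end{enumerate}
Straight $n$-paths are called {\it roots}, and the two ends of a root are {\it opposite}.
We write $v\op$ for the set of vertices opposite $v$, and call $\Gamma$ {\it flat} if the map
$v\mapsto v\op$ is injective.
\end{definition}

Let $\Gamma$ be a Veldkamp $n$-gon. By $2$-plumpness, each $\Gamma_v$ contains three elements
that are pairwise opposite at $v$, and each straight path can be prolonged to a longer one.
In particular, $v\op\ne\emptyset$. The next result and its proof are those of
\cite[2.10 and 2.16]{MW}.

\begin{proposition}\label{roots}
Let $u$ and $v$ be opposite vertices. For each $z\in\Gamma_v$ there is exactly one root
$(u,z',\dots,z,v)$, and $z\mapsto z'$ is an isomorphism from $(\Gamma_v,\equiv_v)$ to
$(\Gamma_u,\equiv_u)$.
\end{proposition}

\begin{proof}
Let $(u,w',\dots,w,v)$ be a root. If $z\equiv_vw$, then (VP3) applied to
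$(u,w',\dots,w,v,z)$ gives a root $(u,z',\dots,z,v)$ with $z'\equiv_uw'$. By $2$-plumpness,
every element of $\Gamma_v$ can be reached from $w$ in two such steps. Uniqueness follows from
(VP2). Thus $z\mapsto z'$ is well defined and preserves local opposition. Interchanging $u$
and $v$ gives its inverse.
\end{proof}

\begin{proposition}\label{even}
If $\equiv_v$ is trivial and $w$ is at even distance from $v$, then $\equiv_w$ is trivial.
\end{proposition}

\begin{proof}
We can assume that there is a path $(v,u,w)$. Choose $z$ opposite both $v$ and $w$ at $u$ and
prolong $(v,u,z)$ to a root. Its last vertex is opposite both $v$ and $w$. Now apply
\ref{roots} twice.
\end{proof}

\section{Veldkamp quadrangles}\label{quad}

In this section $\Gamma$ is a Veldkamp quadrangle (so $n=4$) which is {\it green}, that is, at
least one of the relations $\equiv_v$ is trivial. The main result is \ref{twin}.

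By \ref{even}, the two parts of $\Gamma$ can be named $P$ and $L$ so that $\equiv_x$ is trivial
for all $x\in L$. Their elements are {\it points} and {\it lines}. Each line has at least three
neighbors, and by (VP2) two distinct points have at most one common neighbor. We can therefore
identify a line $x$ with the set of points $\Gamma_x$. Points on a common line are
{\it collinear}; in particular, each point is collinear with itself.

\begin{proposition}\label{basic}
Let $a$ be a point and let $y$ be a line.
\begin{enumerate}[\rm(i)]
\item The line $y$ contains a point opposite $a$ if and only if there is a straight path
$(a,x,b,y)$. In this case all the points of $y$ other than $b$ are opposite $a$.
\item Opposite points are not collinear.
\item If $y$ contains a point opposite $a$, then exactly one point of $y$ is not opposite $a$,
and this point is collinear with $a$.
\item Suppose that $x$ and $y$ are lines through a point $b$, that $a\in x\setminus\{b\}$ and
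that $c\in y\setminus\{b\}$. Then $x\equiv_by$ if and only if $a$ and $c$ are opposite.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) follows from \ref{roots} and the triviality of $\equiv_y$. By (VP2), the path in
(i) cannot exist if $a\in y$. This gives (ii), and (iii) follows from (i) and (ii). In (iv), if
$x\equiv_by$, then $(a,x,b,y,c)$ is a root. If $a$ and $c$ are opposite, there is a straight path
$(a,x',b',y)$. By (i) and (ii) we have $b'=b$, and hence $x'=x$.
\end{proof}

\begin{proposition}\label{near}
Let $a$ be a point. Then every line contains a point collinear with $a$.
\end{proposition}

\begin{proof}
If not, then since $\Gamma$ is connected, there is a path $(a,w,d,x,b,y)$ such that no point of
$y$ is collinear with $a$. Choose $z$ opposite both $w$ and $x$ at $d$ and let
$c\in z\setminus\{d\}$. Then $c$ is opposite both $a$ and $b$. We apply \ref{basic}(iii) three
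times. Since $b$ is opposite $c$, some point $e$ of $y$ is collinear with $c$. Since $c$ is
opposite $a$ and $e$ is collinear with $c$ but not with $a$, the point $e$ is opposite $a$.
Hence some point of $y$ is collinear with $a$, a contradiction.
\end{proof}

\begin{proposition}\label{twin}
If the points $a$ and $b$ are neither collinear nor opposite, then $a\op=b\op$.
\end{proposition}

\begin{proof}
By \ref{basic}(iii), no line through $b$ contains a point opposite $a$. Thus
\begin{equation}\label{star}
\text{no point opposite $a$ is collinear with $b$.}
\end{equation}
Let $c\in a\op$ and let $x$ be a line through $a$. By \ref{basic}(iii) and since $|x|\ge3$, some
point $d\ne a$ of $x$ is opposite $c$. Choose $y$ opposite $x$ at $d$. All the points of $y$ other
than $d$ are opposite $a$. By \ref{near} and \eqref{star}, therefore, $d$ is collinear with $b$.
Applying \ref{basic}(iii) to $c$ and the line through $d$ and $b$, we see that $b$ is either
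opposite $c$ or collinear with $c$. The latter is excluded by \eqref{star}. Hence
$a\op\subset b\op$, and equality holds by symmetry.
\end{proof}

The statements \ref{near} and \ref{twin} are contained in \cite[3.6 and 3.7]{MW}, and
\eqref{star} is also the first step of the proof of \cite[3.7]{MW}. We next express opposition of
lines in terms of points.

\begin{proposition}\label{lines}
For each line $x$, let $O(x)$ be the set of points opposite at least one point of $x$.
\begin{enumerate}[\rm(i)]
\item $O(x)$ is the union of the lines opposite $x$.
\item Two lines $x$ and $y$ are opposite if and only if $x\subset O(y)$ and $y\subset O(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{basic}(i), $b\in O(x)$ if and only if there is a straight path $(x,a,z,b)$. Every such
path can be prolonged to a root, and by \ref{roots} there is such a path whenever $b$ lies on a
line opposite $x$. This proves (i) and one direction of (ii). Suppose that the two inclusions
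hold. Choose $b\in y$, a straight path $(x,a,z,b)$ and a point $c\in y$ opposite $a$. Then
$c\ne b$, so $z\equiv_by$ by \ref{basic}(iv). Thus $(x,a,z,b,y)$ is a root.
\end{proof}

\section{Polar spaces}

The correspondence between flat green Veldkamp quadrangles and polar spaces is established in
\ref{forward} and \ref{converse}.

\begin{definition}\label{polar}
Let $S=(P,L)$, where $P$ is a non-empty set of {\it points} and $L$ is a set of subsets of $P$,
called {\it lines}, each with at least two points. Let $a^\perp$ consist of $a$ and the points on
the lines through $a$; these points are {\it collinear} with $a$. For $X\subset P$, let
$X^\perp=\bigcap_{a\in X}a^\perp$. Following Buekenhout and Shult \cite{BS}, we call $S$ a
{\it polar space} if
\begin{enumerate}
\item[(BS)] for each point $a$, the set $a^\perp$ contains one or all of the points of each line.
\end{enumerate}
A polar space is {\it non-degenerate} if $a^\perp\ne P$ for all $a$, and {\it thick} if each line
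has at least three points. We call it {\it plump} if it is thick and non-degenerate and each point
is on at least three lines.
\end{definition}

In a polar space, a line with two points in $X^\perp$ lies in $X^\perp$, and
$x^\perp=\{a,b\}^\perp$ for any two distinct points $a,b$ of a line $x$. If $L\ne\emptyset$,
then every point is on a line.

\begin{notation}\label{GammaS}
For a polar space $S$, let $\Gamma_S$ be the incidence graph of points and lines. We give it the
trivial relation at each line, and for lines $x,y$ through a point $b$ we set $x\equiv_by$ if
$y\not\subset x^\perp$. For $a\in x\setminus\{b\}$ and $c\in y\setminus\{b\}$, we have
\begin{equation}\label{local}
x\equiv_by\quad\Longleftrightarrow\quad c\notin a^\perp,
\end{equation}
since if $c\in a^\perp$, then $b$ and $c$ both lie in $\{a,b\}^\perp=x^\perp$.
\end{notation}

\begin{theorem}\label{forward}
Let $\Gamma$ be a flat green Veldkamp quadrangle with points $P$ and lines $L$. Then $S=(P,L)$ is
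a plump polar space and $\Gamma=\Gamma_S$.
\end{theorem}

\begin{proof}
By \ref{basic}(ii), \ref{twin} and flatness, $a^\perp=P\setminus a\op$ for every point $a$. Hence
(BS) holds by \ref{basic}(iii), and $S$ is non-degenerate because $a\op\ne\emptyset$. Every vertex
has at least three neighbors, so $S$ is plump. The local opposition relations of $\Gamma$ and
$\Gamma_S$ agree by \ref{basic}(iv) and \eqref{local}.
\end{proof}

For the converse we need some standard facts (see \cite{BS} and \cite[\S7.4]{BC}), whose proofs
we include.

\begin{proposition}\label{standard}
Let $S$ be a non-degenerate polar space.
\begin{enumerate}[\rm(i)]
\item If $b^\perp\subset c^\perp$ for points $b$ and $c$, then $b=c$.
\item If $L\ne\emptyset$ and the points $a$ and $e$ are not collinear, then
$R=a^\perp\cap e^\perp$, with the lines that it contains, is a non-degenerate polar space.
\item $x^{\perp\perp}=x$ for each line $x$. In particular, two distinct collinear points $a,b$ lie
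on only one line, namely $ab:=\{a,b\}^{\perp\perp}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $b\ne c$. There is a line $x$ through $b$ and $c$, and $x^\perp=b^\perp$. Choose
$a\notin b^\perp$ and $c'\in x\cap a^\perp$, and let $y$ be a line through $a$ and $c'$. Then
$b^\perp\subset(c')^\perp$ and $y\cap b^\perp=\{c'\}$. Choose $d\notin(c')^\perp$ and
$a'\in y\cap d^\perp$. Then $a'\ne c'$, so $a'\notin b^\perp$. A line through $a'$ and $d$
therefore contains a point $e\ne a'$ of $b^\perp$. Both $a'$ and $e$ lie in $(c')^\perp$, and hence
so does $d$, a contradiction.

(ii) Each line through $a$ meets $R$ in a point other than $a$, and $R$ inherits (BS). If
$c\in R$ and $R\subset c^\perp$, it follows that $a^\perp\subset c^\perp$. This contradicts (i),
since $a\notin R$.

(iii) Clearly $x\subset x^{\perp\perp}\subset x^\perp$. Let $c\in x^{\perp\perp}$ and choose
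$a\in x\setminus\{c\}$. By (i), there exists $e\in c^\perp\setminus a^\perp$. Then
$R=a^\perp\cap e^\perp$ contains $c$ and a point $b\ne a$ of $x$, and
$R\cap b^\perp\subset x^\perp\subset c^\perp$. By (ii), we can apply (i) to $R$. Thus $c=b\in x$.
\end{proof}

\begin{proposition}\label{neither}
In a thick non-degenerate polar space with at least three points, $b^\perp\cup c^\perp\ne P$ for
all points $b$ and $c$.
\end{proposition}

\begin{proof}
This is clear if there are no lines. Otherwise some line is not contained in $c^\perp$, and it has
at least two points outside $c^\perp$. Let $m\ne b$ be one of them. By \ref{standard}(i), there
exists $d\in m^\perp\setminus b^\perp$. A line containing $m$ and $d$ meets each of $b^\perp$ and
$c^\perp$ in just one point, and it has at least three points.
\end{proof}

\begin{theorem}\label{converse}
Let $S$ be a plump polar space. Then $\Gamma_S$ is a flat green Veldkamp quadrangle, and two points
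are opposite in $\Gamma_S$ if and only if they are not collinear.
\end{theorem}

\begin{proof}
Let $a$ be a point, let $e\notin a^\perp$ and let $R=a^\perp\cap e^\perp$. The map $b\mapsto ab$ is
a bijection from $R$ to the set of lines through $a$, and by \eqref{local} it carries
non-collinearity to $\equiv_a$. Hence $\equiv_a$ is $2$-plump by \ref{standard}(ii) and
\ref{neither}. The relations at lines are $2$-plump because $S$ is thick.

Axiom (VP1) follows from (BS), and (VP2) for $k\le2$ follows from \ref{standard}(iii). If
$(a,x,b,y)$ is straight and $a$ is a point, then $y\cap a^\perp=\{b\}$ by \eqref{local}. This gives
(VP2) for $k=3$. Suppose that $(a,x,b,y,c,z)$ is straight. Then $c\notin a^\perp$, so $a\notin z$
and $z$ has a point $d\ne c$ collinear with $a$. By \eqref{local}, we have first $d\notin b^\perp$
and then $z\equiv_dad$ and $ad\equiv_ax$. Thus (VP3) holds, and $\Gamma_S$ is a green Veldkamp
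quadrangle.

By (BS) and \eqref{local}, two non-collinear points are joined by a root. With \ref{basic}(ii),
this gives $a\op=P\setminus a^\perp$, so $a\op$ determines $a$ by \ref{standard}(i). For a line
$x$, the union of the lines in $x\op$ is $P\setminus x^\perp$ by \ref{lines}(i), so $x\op$
determines $x$ by \ref{standard}(iii). Hence $\Gamma_S$ is flat.
\end{proof}

\begin{remark}\label{grid}
Let $S$ be a thick non-degenerate polar space with $L\ne\emptyset$. Two non-collinear points $a$
and $e$ each lie on exactly $|a^\perp\cap e^\perp|\ge2$ lines. By \ref{neither}, all points
therefore lie on the same number of lines. Thus $S$ is plump unless this number is $2$, that is,
unless $S$ is a grid. Grids must be excluded from \cite[5.18]{MW}, since no relation as in
\ref{graph} on a set of two elements is $2$-plump.
\end{remark}

\section{Flat quotients}

In this section $\Gamma$ is an arbitrary green Veldkamp quadrangle, with points and lines as in
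Section~\ref{quad}.

\begin{theorem}\label{quotient}
There exist a flat green Veldkamp quadrangle $\bar\Gamma$ and a surjective graph homomorphism
$v\mapsto\bar v$ from $\Gamma$ to $\bar\Gamma$ with the following properties:
\begin{enumerate}[\rm(i)]
\item $\bar u=\bar v$ if and only if $u\op=v\op$.
\item $\Gamma_v$ is mapped onto $\bar\Gamma_{\bar v}$ for each vertex $v$, and bijectively if $v$
is a line.
\item For $u,w\in\Gamma_v$, we have $u\equiv_vw$ if and only if $\bar u\equiv_{\bar v}\bar w$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each point $a$, let $\bar a=\{b\in P\mid b\op=a\op\}$, and for each line $x$, let
$\bar x=\{\bar a\mid a\in x\}$. Let $\bar S$ have the sets $\bar a$ as points and the sets $\bar x$
as lines. If $a$ and $b$ are distinct points of a line $x$, then the last vertex of a root
beginning with $(a,x,b)$ is opposite $a$ but not $b$. Hence $x$ is mapped bijectively onto
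$\bar x$.

Whether two points $a,b$ are opposite depends only on $\bar a$ and $\bar b$. By \ref{basic}(ii) and
\ref{twin}, therefore,
\begin{equation}\label{barcol}
\text{$\bar a$ and $\bar b$ are collinear if and only if $a$ and $b$ are not opposite.}
\end{equation}
By \ref{basic}(iii), it follows that $\bar S$ is a thick non-degenerate polar space. Let
$\bar\Gamma=\Gamma_{\bar S}$. Then (iii) holds at lines by the first paragraph, and at points by
\ref{basic}(iv), \eqref{local} and \eqref{barcol}. In particular, three lines that are pairwise
opposite at a point have distinct images, so $\bar S$ is plump. By \ref{converse}, $\bar\Gamma$ is
a flat green Veldkamp quadrangle.

Two vertices are opposite if and only if their images are. This holds for points by \eqref{barcol}
and \ref{converse}, and hence for lines by \ref{lines}(ii). Since $\bar\Gamma$ is flat, (i)
follows. Finally, suppose that $\bar a\in\bar x$ and choose $b\in x$ with $\bar b\ne\bar a$. By
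\eqref{barcol} and \ref{twin}, some line $y$ contains $a$ and $b$, and $\bar y=\bar x$ by
\ref{standard}(iii). This completes the proof of (ii).
\end{proof}

\begin{remark}
Properties (i)--(iii) determine the vertices, the edges and the local opposition relations of
$\bar\Gamma$, so $\bar\Gamma$ is canonical. It is the flat quotient of \cite[\S4]{MW}. By (ii),
a path starting at $\bar v$ lifts to a path starting at $v$, and by (iii), a path is straight if
and only if its image is a straight path.
\end{remark}

\section{Tits quadrangles}\label{tits}

We now determine the root groups of the quadrangles $\Gamma_S$ that occur in the classification,
and then prove the main theorem \ref{main}.

\begin{definition}\label{moufang}
A {\it coordinate system} of a Veldkamp quadrangle $\Gamma$ is a straight $8$-circuit whose
vertices are labeled consecutively $w_i$ for $i\in\mathbb Z/8$. The {\it root group} $U_i$ of the
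root $(w_i,\dots,w_{i+4})$ consists of the automorphisms of $\Gamma$ (preserving local opposition)
that fix all the neighbors of $w_{i+1}$, $w_{i+2}$ and $w_{i+3}$. It acts on the set $X_i$ of
vertices opposite $w_{i+3}$ at $w_{i+4}$. By (VP3), every root occurs in some coordinate system.
We call $\Gamma$ {\it Moufang}, or a {\it Tits quadrangle}, if $U_i$ is transitive on $X_i$ for all
coordinate systems and all $i$.
\end{definition}

The following result is proved by the argument of Tits' rigidity theorem \cite[4.1.1]{spherical}.

\begin{proposition}\label{free}
The stabilizer of $w_{i+5}$ in $U_i$ is trivial. Hence, if $y\colon A\to U_i$ is a homomorphism
and $a\mapsto w_{i+5}^{y(a)}$ is a bijection from $A$ to $X_i$, then $y$ is an isomorphism and
$U_i$ is transitive on $X_i$.
\end{proposition}

\begin{proof}
Let $g\in U_i$ fix $w_{i+5}$. By (VP2), $g$ fixes all the $w_j$. Call a vertex {\it rigid} if $g$
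fixes it and all its neighbors. By \ref{roots}, a fixed vertex opposite a rigid vertex is rigid.
Call an edge $\{v_0,v_1\}$ {\it good} if there is a straight path $(v_0,\dots,v_5)$ with
$v_0,v_1,v_4,v_5$ rigid; by (VP3), this condition is symmetric in $v_0$ and $v_1$. The edge
$\{w_{i+1},w_{i+2}\}$ is good. Given such a path and $u\in\Gamma_{v_0}$, take the root
$(v_0,u,\dots,u',v_4)$ and choose $z$ opposite both $v_3$ and $u'$ at $v_4$. Then $z$ is fixed and
opposite $v_1$, so it is rigid, and $u$ is fixed and opposite $z$, so it is rigid. Thus $\{v_0,u\}$
is good. Since $\Gamma$ is connected, all edges are good and $g=1$.
\end{proof}

\begin{notation}\label{forms}
Let $K$ be a skew field, $\sigma$ an anti-automorphism of $K$ with $\sigma^2=1$, $\eps=\pm1$ and
$K_0$ an additive subgroup of $K$, subject to one of the following:
\begin{itemize}
\item Case I: $\sigma=1$, $\eps=1$ and $K_0=0$.
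\item Case II: $\eps=-1$, $1\in K_0$, $\sigma$ fixes $K_0$ pointwise, $t+t^\sigma\in K_0$ and
$t^\sigma K_0t\subset K_0$ for all $t\in K$, and ${\rm char}(K)\ne2$ if $K_0=K$.
\end{itemize}
In both cases $t-\eps t^\sigma\in K_0$ for all $t$. Let $M$ be a right vector space over $K$,
non-zero in Case~I. Let $f$ be a form on $M$ that is linear in its second variable and satisfies
$f(b,a)=\eps f(a,b)^\sigma$, and let $q\colon M\to K/K_0$ satisfy
$$q(a+b)=q(a)+q(b)+f(a,b)\quad\text{and}\quad q(as)=s^\sigma q(a)s$$
modulo $K_0$. Then $\Lambda=(M,q,f)$ is a {\it quadratic space} in Case~I and a
{\it pseudo-quadratic space} in Case~II; see \cite[Chapter~11]{TW}. The subcase $K_0=K$ is the
symplectic case. A vector $a$ is {\it singular} if $0\in q(a)$, and $\Lambda$ is
{\it non-degenerate} if no non-zero singular vector is orthogonal to $M$. We have
\begin{equation}\label{trace}
f(a,a)=t+\eps t^\sigma\quad\text{for all }t\in q(a).
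\end{equation}
Indeed, expanding $q(a+as)=q(a(1+s))$ gives $(f(a,a)-t-\eps t^\sigma)s\in K_0$ for all $s$. This
suffices if $K_0\ne K$, and if $K_0=K$, both sides of \eqref{trace} are $0$.
Let $T$ be the group of pairs $(a,t)$ with $a\in M$ and $t\in q(a)$, multiplied by the rule
$$(a,t)(b,r)=(a+b,\,t+r+f(b,a)).$$
In Case~I, $T$ is isomorphic to the additive group of $M$.
\end{notation}

\begin{notation}\label{SLambda}
Let $\Lambda$ be non-degenerate, let $V=e_1K\oplus e_1'K\oplus e_2K\oplus e_2'K\oplus M$ and let
$$Q(e_1t_1+e_1't_1'+e_2t_2+e_2't_2'+a)=t_1^\sigma t_1'+t_2^\sigma t_2'+q(a).$$
Extend $f$ to a form $F$ of the same kind on $V$ so that $\langle e_1,e_1'\rangle$,
$\langle e_2,e_2'\rangle$ and $M$ are pairwise orthogonal, $F(e_i,e_i)=F(e_i',e_i')=0$ and
$F(e_i,e_i')=1$. Then $(V,Q,F)$ is again a non-degenerate space as in \ref{forms}.
The {\it polar space of} $(V,Q,F)$, which we denote by $S_\Lambda$, has as points the $1$-spaces
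spanned by singular vectors and as lines the $2$-spaces spanned by two orthogonal singular vectors.

Collinearity in $S_\Lambda$ is orthogonality, so $S_\Lambda$ is a thick polar space. If $u\ne0$ is
singular, choose $w$ with $F(u,w)=1$ and $t\in Q(w)$; then $w-\eps ut$ is singular and not
orthogonal to $u$. Thus $S_\Lambda$ is non-degenerate. The point $\langle e_2\rangle$ lies on
$\langle e_2,e_1\rangle$ and on the lines $\langle e_2,e_1'+a-\eps e_1t\rangle$ for $(a,t)\in T$,
and $|T|\ge2$. By \ref{grid}, $S_\Lambda$ is plump. The {\it standard} coordinate system of
$\Gamma_{S_\Lambda}$ is the one with
\begin{equation}\label{coord}
(w_1,w_3,w_5,w_7)=(\langle e_2'\rangle,\langle e_1\rangle,\langle e_2\rangle,\langle e_1'\rangle).
\end{equation}
\end{notation}

\begin{remark}\label{split}
Suppose, conversely, that $(V,Q,F)$ is a non-degenerate space as in \ref{forms} whose polar space
$S$ is plump. Take any coordinate system of $\Gamma_S$ in which $w_1$ is a point. We can choose
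vectors satisfying \eqref{coord} and $F(e_i,e_i')=1$. Then $V$ is the direct sum of their span and
its orthogonal complement $M$, and $M\ne0$ in Case~I because $S$ is not a grid. If $\Lambda$ is the
restriction of $(V,Q,F)$ to $M$, then $\Lambda$ is non-degenerate, $S=S_\Lambda$ and the given
coordinate system is the standard one.
\end{remark}

\begin{definition}\label{types}
As in \cite[6.11]{MW}, a Tits quadrangle is {\it of type $\Lambda$} if it has a coordinate system
such that $[U_i,U_{i+1}]=1$ for $i=1,2,3$ and there are isomorphisms $x_i$ onto $U_i$ for
$i=1,\dots,4$ as follows.
\begin{enumerate}[\rm(i)]
\item In Case~I ({\it orthogonal} type), $x_1,x_3$ are defined on the additive group of $K$ and
$x_2,x_4$ on that of $M$, $[U_1,U_3]=1$ and
\begin{align*}
[x_2(a),x_4(b)^{-1}]&=x_3(f(a,b)),\\
[x_1(s),x_4(a)^{-1}]&=x_2(as)x_3(sq(a)).
\end{align*}
\item In Case~II ({\it pseudo-quadratic} type), $x_1,x_3$ are defined on $T$ and $x_2,x_4$ on the
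additive group of $K$, and
\begin{align*}
[x_1(a,t),x_3(b,r)^{-1}]&=x_2(f(a,b)),\\
[x_2(r),x_4(s)^{-1}]&=x_3(0,r^\sigma s+s^\sigma r),\\
[x_1(a,t),x_4(s)^{-1}]&=x_2(ts)x_3(as,s^\sigma ts).
\end{align*}
\end{enumerate}
\end{definition}

\begin{theorem}\label{classical}
For every non-degenerate $\Lambda$ as in {\rm\ref{forms}}, $\Gamma_{S_\Lambda}$ is a flat green
Tits quadrangle of type $\Lambda$.
\end{theorem}

\begin{proof}
By \ref{converse}, it is a flat green Veldkamp quadrangle. We use the classical
Eichler--Siegel--Dickson transformations (see, for example, \cite{HO}). For $u$ singular, $v$
orthogonal to $u$ and $t\in Q(v)$, let $E_u(v,t)$ be the linear map
$$w\mapsto w+v\lambda-\eps u\mu,\quad\text{where }\lambda=F(u,w)\text{ and }\mu=F(v,w)+t\lambda.$$
It changes $Q(w)$ by $\lambda^\sigma(t\lambda+F(v,w)-\mu)=0$, and it changes $F(w,w')$ by
$$F(u,w)^\sigma\big(F(v,v)-t-\eps t^\sigma\big)F(u,w'),$$
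which is $0$ by \eqref{trace}. Substitution gives
\begin{equation}\label{product}
E_u(v,t)E_u(v',t')=E_u(v+v',\,t+t'+F(v',v)).
\end{equation}
These maps are thus invertible isometries, and $E_u(v,t)^g=E_{u^g}(v^g,t)$ for each isometry $g$.
Write $E=E_{e_2}$, and for $(a,t)\in T$ and $s\in K$ let
\begin{alignat*}{2}
y_1(a,t)&=E_{e_1}(a,t),&\qquad y_2(s)&=E(-\eps e_1s,0),\\
y_3(a,t)&=E(a,t),& y_4(s)&=E(e_1's,0).
\end{alignat*}
By \eqref{product}, the $y_i$ are homomorphisms.

The map $E_u(v,t)$ fixes all vectors orthogonal to both $u$ and $v$. It moves each vector
orthogonal to $u$ by a multiple of $u$, so it fixes all lines through $\langle u\rangle$. If $t=0$
and $v\ne0$, it fixes all lines through $\langle v\rangle$ for the same reason. Hence $y_i$ induces
a homomorphism into the root group $U_i$ of the standard coordinate system. For $i=1,2,3,4$, the
images of $w_{i+5}$ under $y_i(a,t)$ or $y_i(s)$ are, respectively,
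$$\langle e_2,\,e_1'+a-\eps e_1t\rangle,\quad\langle e_1'+e_2s^\sigma\rangle,\quad
\langle e_1',\,e_2'+a-\eps e_2t\rangle,\quad\langle e_2'+e_1's\rangle.$$
Since $e_j'+a-\eps e_jt$ is singular precisely when $(a,t)\in T$, these images run exactly once
through $X_i$. By \ref{free}, $y_i$ is an isomorphism onto $U_i$ and $U_i$ is transitive on $X_i$.
By \ref{split}, this argument applies to every coordinate system in which $w_1$ is a point, and
hence to every root. Thus the quadrangle is Moufang.

By \eqref{product}, $U_3$ commutes with $U_2$ and $U_4$, and
\begin{equation}\label{c1}
[y_2(r),y_4(s)^{-1}]=y_3(0,\,s^\sigma r-\eps r^\sigma s).
\end{equation}
The isometry $g=y_1(a,t)$ fixes $e_1$ and $e_2$, so it centralizes $U_2$. It maps $b\in M$ to
$b-\eps e_1f(a,b)$ and $e_1'$ to $e_1'+a-\eps e_1t$. By \eqref{product} again,
\begin{equation}\label{c2}
\begin{aligned}
y_3(b,r)^g&=E(b-\eps e_1f(a,b),\,r)=y_2(f(a,b))\,y_3(b,r),\\
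y_4(s)^g&=E(e_1's+as-\eps e_1ts,\,0)=y_2(ts)\,y_3(as,s^\sigma ts)\,y_4(s).
\end{aligned}
\end{equation}
In Case~II, let $x_i=y_i$. Since $[g,h^{-1}]=h^gh^{-1}$, the relations \eqref{c1} and \eqref{c2}
are those of \ref{types}(ii). In Case~I, the group $U_2U_3U_4$ is abelian. We pass to the
coordinate system $i\mapsto w_{9-i}$, which interchanges $U_i$ and $U_{5-i}$, and set
$$x_1=y_4,\quad x_2(a)=y_3(a,q(a)),\quad x_3=y_2,\quad x_4(a)=y_1(a,q(a))^{-1}.$$
Since $[h,g]=h^{-1}h^g$, the relations \eqref{c2} become those of \ref{types}(i).
\end{proof}

\begin{example}\label{D3}
Let $K$ be a skew field and let $S$ be the polar space of \cite[7.13]{spherical}. Its points are
the $2$-subspaces of the row space $K^4$. Its lines are the pencils
$(p,H)=\{W\mid p\subset W\subset H\}$, where $p\subset H$ are subspaces of dimension $1$ and $3$.
The quadrangle $\Gamma_S$ is said to be {\it of type $D_3$}. We check that it is Moufang.

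Two points are opposite if and only if they intersect in $0$, and two pencils through a point are
opposite there if and only if they differ in both $p$ and $H$. Given any coordinate system in which
$w_2$ is a point, the intersections of consecutive points yield a basis $b_1,\dots,b_4$ with
$$(w_2,w_4,w_6,w_8)=(\langle b_1,b_3\rangle,\langle b_3,b_4\rangle,\langle b_2,b_4\rangle,
\langle b_1,b_2\rangle).$$
Let $m_{ij}$ be the matrix units for this basis and define homomorphisms
\begin{alignat*}{2}
x_1(u)&=1+um_{23},&\qquad x_2(s,t)&=1+sm_{13}+tm_{24},\\
x_3(u)&=1+um_{14},& x_4(s,t)&=1+sm_{12}-tm_{34}.
\end{alignat*}
A linear map that induces the identity on $W$ and on $K^4/W$ fixes all pencils through $W$, and one
that induces the identity on $H/p$ fixes all points of $(p,H)$. Hence $x_i$ maps into $U_i$. For
$i=1,2,3,4$, the images of $w_{i+5}$ are, respectively,
\begin{alignat*}{2}
&\langle b_2+ub_3,b_4\rangle,&\qquad&(\langle b_2+tb_4\rangle,\langle b_1+sb_3,b_2,b_4\rangle),\\
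&\langle b_1+ub_4,b_2\rangle,&&(\langle b_1+sb_2\rangle,\langle b_1,b_2,b_3-tb_4\rangle).
\end{alignat*}
They run exactly once through $X_i$. By \ref{free}, the $x_i$ are isomorphisms and $\Gamma_S$ is
Moufang. If $N$ is a linear combination of $m_{13},m_{14},m_{23},m_{24}$, then
$$[1+N,x_4(s,t)^{-1}]=1-N+(1+sm_{12})N(1+tm_{34}).$$
We thus obtain the relations of \cite[6.13]{MW}: $U_1U_2U_3$ is abelian, $[U_3,U_4]=1$ and
\begin{align*}
[x_1(u),x_4(s,t)^{-1}]&=x_2(su,ut)x_3(sut),\\
[x_2(s,t),x_4(u,v)^{-1}]&=x_3(ut+sv).
\end{align*}
\end{example}

\begin{example}\label{E7}
Let $J$ be an octonion division algebra and let $S$ be the polar space of points and lines of the
building $C_3(J)$ of \cite[Chapter~9]{spherical}. The construction in \cite[1.2.12 and 1.2.28]{TP}
attaches a Tits polygon to a Moufang spherical building and a Tits index of relative rank~$2$. For
$C_3(J)$ and the index that selects points and lines, it gives the incidence graph of $S$, with two
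neighbors of a vertex opposite when they are opposite in the residue of that vertex. This is
$\Gamma_S$. It is by definition the Tits quadrangle {\it of type $E_7$} over $J$; see
\cite[6.15]{MW}.
\end{example}

A non-degenerate polar space has {\it rank at least $3$} if $x^\perp\ne x$ for some line $x$. We
use the classification of these spaces in the following form.

\begin{theorem}\label{polarclass}
A thick non-degenerate polar space of rank at least $3$ is isomorphic either to the polar space of
a non-degenerate space $(V,Q,F)$ as in {\rm\ref{forms}} or to one of the polar spaces in
{\rm\ref{D3}} and {\rm\ref{E7}}.
\end{theorem}

\begin{proof}
See \cite[7.13, 8.22 and 9.1]{spherical} for finite rank and \cite[7.9.7]{shult} for infinite rank.
A pseudo-quadratic form in the sense of \cite{spherical} is brought into Case~I or Case~II by
multiplying it by a scalar; see \cite[8.2.2]{spherical}.
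\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a flat green Veldkamp quadrangle that is not a generalized quadrangle. Then
$\Gamma$ is Moufang and one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\Gamma\cong\Gamma_{S_\Lambda}$ is of orthogonal or pseudo-quadratic type $\Lambda$, where
$\Lambda$ is non-degenerate and the form $Q$ in {\rm\ref{SLambda}} has Witt index at least $3$,
possibly infinite.
\item $\Gamma$ is of type $D_3$ over a skew field.
\item $\Gamma$ is of type $E_7$ over an octonion division algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{forward}, $\Gamma=\Gamma_S$ for a plump polar space $S$. If $x^\perp=x$ for all lines $x$,
then every path is straight. In this case $\Gamma$ has girth $8$ by (VP2) and (VP3) and diameter
$4$ by \ref{near}, so it is a generalized quadrangle. Hence $x^\perp\ne x$ for some line $x$, and
\ref{polarclass} applies. If $S$ is as in \ref{D3} or \ref{E7}, we are done. Otherwise $S$ is the
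polar space of some $(V,Q,F)$. The line $x$ and a point of $x^\perp\setminus x$ span a $3$-space on
which $Q$ and $F$ vanish, so the Witt index is at least $3$. By \ref{split}, $S=S_\Lambda$ for some
non-degenerate $\Lambda$, and by \ref{classical}, $\Gamma$ is a Tits quadrangle of type $\Lambda$.
\end{proof}

\begin{remark}
The bound on the Witt index in \cite[6.16]{MW} must likewise be read as a bound for $Q$. For
$\Lambda$ itself it says that $M$ contains a non-zero singular vector.
\end{remark}

\end{document}
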